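\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{\textbf{On the number of critical points\\ of the time map of a polynomial potential}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the time map of $\ddot x+V'(x)=0$, where $V$ is any real polynomial of degree $n\geqslant3$, has at most $Cn$ critical points in its whole domain. The constant $C$ is absolute and the linear order is optimal. For even potentials, and orbits that surround the origin, this gives the exact order of growth in the problem of Chow and Sanders on the number of critical periods. For arbitrary polynomials $f$, it gives the exact order of the maximal number of positive solutions, and of turning points, of the Dirichlet problem for $u''+\lambda f(u)=0$. The main step is an estimate, independent of the degree, of how close the time map can be to a constant.
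\end{abstract}

\section{Introduction and main result}

The conservative equation
\begin{equation}\label{eq}
 \ddot x+V'(x)=0,
\end{equation}
with $V$ a real polynomial of degree $n$, describes nonlinear oscillators, steady states of reaction-diffusion equations, and the wave profiles of many dispersive equations. In the last case the period of an orbit is the wave length, and the critical points of the period function, or \emph{critical periods}, are those of the wave length as a function of the wave height. For the Camassa--Holm equation, Geyer and Villadelprat~\cite{GV} showed that this function has at most one critical point. They used a criterion from~\cite{GaV}, whose hypotheses must be verified by a separate algebraic computation for each family. This leads to the question of what can be said for all degrees at once.

Chow and Sanders~\cite{CS} asked for a bound on the number of critical periods of~\eqref{eq} in terms of $n$ alone. Their question followed the work of Smoller and Wasserman~\cite{SW} on cubic nonlinearities, where the solutions of problems such as
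\begin{equation}\label{dir}
 u''+\lambda V'(u)=0,\qquad u(-1)=u(1)=0,\qquad \lambda>0,
\end{equation}
are counted by means of the time map. Sharp global results are known for quartic potentials~\cite{Ga}, for even sextic ones~\cite{MV}, and under hypotheses such as the reality of all the equilibria~\cite{Sc}. For even $V$ of any degree, Chicone and Jacobs~\cite{CJ} proved the local result that at most $\frac n2-2$ critical periods bifurcate from a nondegenerate center at the origin. There are linear lower bounds for potential systems~\cite{CGS} and quadratic ones for general Hamiltonian systems~\cite{DT}. To our knowledge, the only global upper bounds for arbitrary degree come from the general theory of Abelian integrals. There the doubly exponential estimate of Binyamini, Novikov and Yakovenko~\cite{BNY} has recently been reduced to order $n^{12}$ by Dong, Liu and Sun~\cite{DLS}.

We determine the true order for the time map. Call $\alpha>0$ \emph{admissible} if $V'(\alpha)>0$ and $V(\xi)<V(\alpha)$ for all $\xi\in[0,\alpha)$. Let $\A$ be the set of admissible points. Since $V$ is strictly increasing on $\A$, each level $h\in\J:=V(\A)$ determines a unique $\alpha=\alpha(h)\in\A$ with $V(\alpha)=h$. The \emph{time map} is
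\[
 \tau(h):=\int_0^{\alpha(h)}\frac{d\xi}{\sqrt{h-V(\xi)}},\qquad h\in\J.
\]
Zeros and critical points are always counted with multiplicities.

\begin{bigtheo}\label{main}
There is an absolute constant $C$ such that, for every real polynomial $V$ of degree $n\geqslant3$:
\begin{enumerate}[$(a)$]
\item The time map has at most $Cn$ critical points in $\J$.
\item If $V$ is even, then the period annuli of \eqref{eq} that surround the origin have altogether at most $Cn$ critical periods.
\item The curves of positive solutions of \eqref{dir} have altogether at most $Cn$ turning points, and for each $\lambda$ there are at most $Cn$ positive solutions.
\end{enumerate}
The order is optimal in each case. There are examples with $n-3$ critical points in $(a)$, with $\frac n2-2$ critical periods in $(b)$, and with $n-3$ turning points and $n-2$ solutions in $(c)$.
\end{bigtheo}

The equilibria may be complex or degenerate, and the orbits in $(b)$ may enclose any number of them. For instance, $(b)$ applies to the sign-changing standing waves $e^{i\omega t}\varphi(x)$, with $\varphi$ real, of $i\psi_t+\psi_{xx}+g(|\psi|^2)\psi=0$, where $g$ is any nonconstant real polynomial. For fixed $\omega$, their wave length has $O(\deg g)$ critical points as a function of the wave height. We do not compute $C$, and we do not obtain a linear bound for period annuli without symmetry, see Remark~\ref{final}.

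Section~\ref{s2} reduces Theorem~\ref{main} to a local lower bound for $|\tau'|$, which is Theorem~\ref{low}. Two ideas in this reduction come from the study of Abelian integrals: counting zeros through growth estimates~\cite{IY}, and separating clusters of critical values by wide annuli~\cite{BNY,DLS}. Picard--Fuchs equations are not used. Section~\ref{s3} proves the lower bound, by comparing $V$ with the potential that continues it isochronously. That potential is given by Abel's inversion formula, as in~\cite[\S12]{LL}.

\section{Critical points of the time map}\label{s2}

The letters $C$ and $c$ denote positive constants that may change from line to line. They are absolute unless the context indicates a dependence. We write $D(a,\rho)$ for an open disc and $\HH$ for the upper half-plane. Koebe's one-quarter, growth and distortion theorems~\cite{Du} are used freely.

We also use the following facts. A component $U$ of the preimage of a disc under $V$ is simply connected, by the maximum principle. Hence the degree of $V$ on $U$ is one plus the number of zeros of $V'$ in $U$. If the disc is centered on $\R$ and $U$ meets $\R$, then $U$ is symmetric with respect to $\R$ and $U\cap\R$ is an interval.

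Given $h\in\J$, let $x$ be the branch of $V^{-1}$ with $x(h)=\alpha(h)$. If $x$ continues analytically along $[h_1,h]$, then
\begin{equation}\label{split}
 \tau(w)=\int_{h_1}^w\frac{x'(s)\,ds}{\sqrt{w-s}}+\int_0^{x(h_1)}\frac{d\xi}{\sqrt{w-V(\xi)}}
\end{equation}
for $w$ near $h$, and for larger $w$ as long as $x$ remains analytic. The last integral is oriented, and $V<h$ on its interval whatever the sign of $x(h_1)$.

\begin{prop}\label{corr}
The time map has the following properties.
\begin{enumerate}[$(a)$]
\item $\J$ is a union of at most $n$ open intervals, and $\tau$ is analytic on $\J$.
\item If $V$ is even, the periodic orbits of \eqref{eq} around the origin are those through the points $(\alpha(h),0)$ with $h\in\J$, and their period is $2\sqrt2\,\tau(h)$.
\item With at most one exception, the pairs $(\lambda,u)$ with $u$ a positive solution of \eqref{dir} are parametrized by $h\in\J$, through $u(0)=\alpha(h)$ and $\lambda=\frac12\tau(h)^2$.
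\end{enumerate}
\end{prop}

\begin{proof}
The set $\A$ is open, and the right endpoint of each bounded component is a zero of $V'$. Analyticity follows from \eqref{split} by the substitution $s=h_1+\theta(w-h_1)$. Statement $(b)$ is the conservation of energy.

A positive solution of \eqref{dir} is symmetric about each of its critical points, so it is even and $u'<0$ on $(0,1)$. With $\alpha=u(0)$ we have $(u')^2=2\lambda(V(\alpha)-V(u))$. Hence $V<V(\alpha)$ on $(0,\alpha)$, and $V'(\alpha)>0$ because $u$ is not constant. Thus $\alpha\in\A$ unless $V(\alpha)=V(0)$, which can happen for only one $\alpha$. Integration gives $\sqrt{2\lambda}=\tau(V(\alpha))$, and the converse is immediate.
\end{proof}

\begin{defi}\label{def}
Let $\omega_1,\dots,\omega_{n-1}$ be the complex zeros of $V'$. For $h\in\J$ and $\alpha=\alpha(h)$, let $\delta=\delta(h)$ be the radius of convergence of the Taylor series of $x$ at $h$, and put
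\[
 r=r(h):=\frac{\delta}{V'(\alpha)},\qquad \nu=\nu(h):=\sum_{k=1}^{n-1}\frac{r^2}{|\alpha-\omega_k|^2}.
\]
Fix $M:=10^5$. The level $h$ is \emph{quadratic} if the component of $V^{-1}(D(h,M\delta))$ that contains $\alpha$ contains exactly one zero of $V'$, and this zero is a local minimum of $V|_\R$.
\end{defi}

The branch $x$ is univalent on $D(h,\delta)$, and $\delta<\infty$ because $x$ is not affine. Some critical value of $V$ lies at distance $\delta$ from $h$. Moreover $[h,h+\delta)\subset\J$, with $\alpha(w)=x(w)$ and $|\delta(w)-\delta(h)|\leqslant w-h$ on this interval. By Koebe's theorems, $V$ is univalent on $D(\alpha,r/4)$ and
\begin{equation}\label{koebe}
 |\alpha-\omega_k|\geqslant\frac r4,\qquad \left|\frac{V''}{V'}(\alpha)\right|\leqslant\frac4r,\qquad \left|\left(\frac{V''}{V'}\right)'(\alpha)\right|\leqslant\frac C{r^2}.
\end{equation}
In particular $\nu\leqslant16n$.

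Near a quadratic level, $V$ can be arbitrarily close to the harmonic potential, and so $\tau'$ can be arbitrarily small. The next estimate, proved in Section~\ref{s3}, controls all the other levels.

\begin{theo}\label{low}
There is an absolute constant $C$ such that, if $h\in\J$ is not quadratic, then
\[
 \max_{[h,\,h+\delta/8]}|\tau'|\geqslant r\,\delta^{-3/2}e^{-C(1+\nu)}.
\]
\end{theo}

This statement is invariant under rescaling the variable and under increasing affine changes of the energy. We pass from it to zeros by a standard lemma.

\begin{lem}\label{jensen}
Let $\Omega$ be a domain symmetric with respect to $\R$, let $I\subset\Omega$ be a compact real segment, and let $E\subset\Omega$ be compact. There is $C=C(\Omega,I,E)$ such that, if $g$ is holomorphic in $\Omega$, real on $\Omega\cap\R$, and $|g|\leqslant1$, then:
\begin{enumerate}[$(a)$]
\item $\max_E|g|\leqslant(\max_I|g|)^{1/C}$.
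\item If $\max_I|g|\geqslant e^{-K}$ with $K\geqslant1$, then $g=Pg_0$, where $P$ is a real monic polynomial of degree at most $CK$ and $\bigl|\log|g_0|\bigr|+|g_0'/g_0|\leqslant CK$ on $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Take symmetric smooth domains with $E\cup I\subset\Omega_1\Subset\Omega_2\Subset\Omega$. Then $(a)$ is the two-constants theorem in $\Omega_2\setminus I$. For $(b)$, let the roots of $P$ be the zeros of $g$ in $\Omega_1$, and take $z_0\in I$ with $|g(z_0)|\geqslant e^{-K}$. The Poisson--Jensen formula in $\Omega_2$ gives $\deg P\leqslant CK$. Hence $|g_0(z_0)|\geqslant e^{-CK}$, and $|g_0|\leqslant e^{CK}$ on $\Omega_2$ by the maximum principle. Since $\log|g_0|$ is harmonic in $\Omega_1$, Harnack's inequality gives the result.
\end{proof}

Let $h_Q$ be the supremum of the quadratic levels, with $h_Q=-\infty$ if there are none.

\begin{lem}\label{quad}
The function $\tau'$ has at most $Cn$ zeros in $\J\cap(-\infty,h_Q]$.
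\end{lem}

\begin{proof}
Let $h$ be quadratic, let $\omega$ be the corresponding minimum, and put $v=V(\omega)$. Define $X$ by $V(X(u))=v+u^2$, $X(0)=\omega$ and $X'(0)>0$. Then $\delta=h-v$, $\alpha=X(\sqrt\delta)$, and $X$ is holomorphic for $|u|^2<(M-1)\delta$. As $V(X(-\sqrt\delta))=h$, admissibility forces $X(-\sqrt\delta)<0$. Thus $0=X(u_0)$ with $|u_0|<\sqrt\delta$. So $\omega$ is either $0$ or the first zero of $V'$ reached from $0$ in the direction in which $V$ decreases. In particular, $\omega$, $X$ and $u_0$ are the same for all quadratic levels.

The function $X$ is univalent on its disc of convergence. Indeed, otherwise $X(u)=X(-u)$ for some $u\neq0$. Since $V'(X(u))\ne0$, the equality would persist near $u$, and $X$ would be even. The radius of convergence is therefore finite, as $n\geqslant3$. We rescale so that it equals $1$ and $X'(0)=1$.

Now $v+u^2\in\J$ for all $u\in(|u_0|,1)$, and the levels to be considered satisfy $|u_0|<u\leqslant(M-1)^{-1/2}$. We have
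\[
 \frac d{du}\,\tau(v+u^2)=\frac d{du}\int_{u_0}^u\frac{X'(s)\,ds}{\sqrt{u^2-s^2}}=A(u)+S(u),
\]
where
\[
 A(u)=\int_0^1\frac{X''(u\theta)\,\theta\,d\theta}{\sqrt{1-\theta^2}},\qquad
 S(u)=\frac1{u^2}\int_0^{u_0}\frac{X'(s)\,ds}{(1-s^2/u^2)^{3/2}}.
\]
The sum is holomorphic for $|u_0|<|u|<1$ and bounded by $C$ for $\frac15<|u|<\frac34$. The level $v+\frac14$ is not quadratic, and there $\delta=\frac14$ and $r\geqslant c$. Theorem~\ref{low} gives $\max_{[1/2,3/5]}|A+S|\geqslant e^{-Cn}$. By Lemma~\ref{jensen}$(b)$, the winding number of $A+S$ along any zero-free circle $|u|=\rho\in[\frac14,\frac13]$ is at most $Cn$.

If $u_0=0$ then $S=0$, and the argument principle ends the proof. Otherwise $\re(u^2S/u_0)\geqslant\frac14$ on the circle $|u|=2|u_0|$ and on the interval $(|u_0|,2|u_0|]$. On these sets $|S|\geqslant1/(16|u_0|)>11\geqslant|A|$. So $A+S$ does not vanish on them, and its winding number along the circle is $-2$. We conclude by the argument principle in the annulus $2|u_0|<|u|<\rho$.
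\end{proof}

At a level above $h_Q$, the last integral in \eqref{split} may have singularities arbitrarily close to $h$ on the left. The next lemma handles them by positivity.

\begin{lem}\label{stieltjes}
Let $g=A-S$, where $A$ is holomorphic in $D(0,1)$, real on $(-1,1)$, and $|A|\leqslant1$, and where
\[
 S(w)=\int_{[0,\infty)}\frac{d\mu(s)}{(w+s)^2}
\]
converges for $w>0$, with $\mu$ a positive measure. If $\max_{[1/4,3/4]}|g|\geqslant e^{-K}$ with $K\geqslant1$, then $g$ has at most $CK$ zeros in $(0,\frac1{100})$.
\end{lem}

\begin{proof}
Put $\eta=\frac1{100}$ and $m=\mu([0,\frac14])$. We may assume that $g$ vanishes somewhere in $(0,\eta)$, and then $S(1)\leqslant1$. Let $C_1$ be a large constant, fixed below.

Suppose that $m\geqslant e^{-C_1K}$. On $(0,\eta)$ we have $|S^{(j)}|\geqslant j!\,m\,(8/3)^j$ and $|A^{(j)}|\leqslant j!\,(8/7)^j$. Hence $g^{(j)}$ does not vanish there for $j=\lceil2C_1K\rceil$, and Rolle's theorem applies.

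Suppose now that $m<e^{-C_1K}$. Write $S=S_0+S_1+S_2$, splitting the integral over $[0,\eta]$, $(\eta,\frac14]$ and $(\frac14,\infty)$. The function $B=A-S_2$ is bounded by $C$ on $D(0,1)\cap\{\re w>-\frac18\}$, and $\max_{[1/4,3/4]}|B|\geqslant\frac12e^{-K}$ if $C_1$ is large. Factor $B=PB_0$ by Lemma~\ref{jensen}$(b)$, with $E=\{|w|\leqslant\frac1{10}\}$. Take $k=\lceil C_2K\rceil\geqslant\deg P$, with $C_2$ large and independent of $C_1$, and set
\[
 W(w)=\frac{(1+w)^{k-\deg P}}{B_0(w)}.
\]
Then $WB$ is a monic polynomial of degree $k$. On $E$ we have $|W|\leqslant e^k$ and $|W'|\leqslant2k|W|$, and $W$ has constant sign on $E\cap\R$.

For $s\in[0,\eta]$, the function $W(w)/(w+s)^2$ is the sum of its principal part at $-s$ and a holomorphic function bounded by $C^k$ on $E$. Therefore, on $(0,\eta)$,
\[
 \frac{(Wg)^{(k)}}{k!}=1+\varepsilon-(-1)^k\Psi,\qquad
 \Psi(w)=\int_{[0,\eta]}\left(\frac{(k+1)W(-s)}{(w+s)^{k+2}}+\frac{W'(-s)}{(w+s)^{k+1}}\right)d\mu(s).
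\]
Here $\varepsilon(w)$ collects the holomorphic parts and the contribution of $S_1$. Cauchy's estimates give $|\varepsilon|+|\varepsilon'|\leqslant mC^k$, and we fix $C_1$ so that this is at most $\frac14$.

In the integrand of $\Psi$, and in its derivative, the second term is at most $\frac1{25}$ of the first in modulus, because $w+s\leqslant2\eta$. Hence either $\Psi\equiv0$, or $\Psi$ has constant sign and $\Psi'/\Psi\leqslant-1$. In the latter case $\Psi/(1+\varepsilon)$ has nonvanishing derivative. Thus $(Wg)^{(k)}$ has at most one zero in $(0,\eta)$, and $g$ has at most $k+1$.
\end{proof}

\begin{prop}\label{window}
If $h\in\J$ and $h>h_Q$, then $\tau'$ has at most $C(1+\nu(h))$ zeros in the interval $I_h:=[h,h+\delta(h)/300)$.
\end{prop}

\begin{proof}
Normalize so that $h=0$ and $\delta=r=1$, and use \eqref{split} with $h_1=-\frac12$. The first term is holomorphic in $D(0,\frac12)$, and its derivative is bounded by $C$ on $D(0,\frac25)$. For the derivative of the second term we use
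\[
 (w+\beta)^{-3/2}=\frac2\pi\int_0^\infty\frac{ds}{\sqrt s\,(w+\beta+s)^2},\qquad\beta\geqslant0.
\]
It follows that one of the functions $\pm C^{-1}\tau'(\frac25w)$ has the form required in Lemma~\ref{stieltjes}.

The level $\frac18$ is not quadratic. At this level $\frac78\leqslant\delta\leqslant\frac98$ and $c\leqslant r\leqslant C$. Also $|\alpha(\frac18)-\alpha(0)|\leqslant\frac16$, so $\nu(\frac18)\leqslant C\nu(0)$ by \eqref{koebe}. Theorem~\ref{low} at the level $\frac18$ gives the hypothesis of Lemma~\ref{stieltjes} with $K=C(1+\nu(0))$. This bounds the number of zeros in $(h,h+\delta/250)$. To include the left endpoint, apply the bound at a slightly smaller level and use the continuity of $\delta$ and $\nu$.
\end{proof}

Infinitely many intervals $I_h$ are needed to cover $\J$, but only $O(n)$ of them will matter. Let $Z$ consist of $V(0)$ and the complex critical values of $V$, so that $Z$ has at most $n$ points. Given a large constant $L$, call $h\in\J$ \emph{thin} if $Z\cap D(h,L\delta)$ has diameter at most $\delta/L$, and \emph{thick} otherwise.

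\begin{lem}\label{thin}
There is an absolute $L$ such that, if $h$ is thin and not quadratic, then $\tau'(h)<0$ or $\tau''(h)>0$.
\end{lem}

\begin{proof}
Let $a$ be the real part of a critical value at distance $\delta$ from $h$, and normalize the energy so that $a=0$ and $h=\pm1$. Since $Z$ is symmetric with respect to $\R$, we have $\delta=1+O(1/L)$, and the annulus $3/L<|w|<L/3$ does not meet $Z$. The component of its preimage through $\alpha$ covers it with some degree $d$. Thus $y(\zeta)=x(he^\zeta)$ extends to the strip $|\re\zeta|<\ell:=\log(L/3)$, has period $2\pi id$, and is injective modulo this period. It maps vertical lines onto Jordan curves, which are positively oriented by the argument principle.

The curve over $|w|=L/4$ bounds a domain that contains $\alpha$ and is mapped with degree $d$ onto $D(0,L/4)$. If $d=1$, this contradicts the definition of $\delta$. If $d=2$ and $h=1$, the only critical point in the domain is a minimum, and $h$ is quadratic provided that $L\geqslant20M$. So either $h=1$ and $d\geqslant3$, or $h=-1$ and $d\geqslant2$.

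We claim that $p=y''/y'$ satisfies $p-1/d\to0$ on compact sets as $L\to\infty$, uniformly in $V$. By Koebe's theorem,
\[
 |p(\zeta)|\leqslant\frac4{\min(\pi d,\ \ell-|\re\zeta|)},
\]
which settles the case $d\geqslant\sqrt\ell$. If $d<\sqrt\ell$, expanding $p$ in powers of $e^{\zeta/d}$ shows that $p$ differs from its mean over a period by $O(e^{-\sqrt\ell/2})$. This mean is $1/d$, since the tangent to a positively oriented Jordan curve turns once. The claim follows. Consequently, with $\beta=\frac1d-1$, the function $x'(s)/x'(h)$ is arbitrarily $C^2$-close to $|s|^\beta$ on any fixed compact part of the open half-line containing $h$.

Use \eqref{split} with $h_1=e^{-12}$ if $h=1$, and with $h_1=-2$ if $h=-1$. As $V(0)\notin[h_1,h]$, we have $x(h_1)>0$. So the second term has negative first derivative and positive second derivative. Call the first term $\tau_1$. If $h=1$, then
\[
 \tau_1'(1)=\frac{h_1x'(h_1)}{\sqrt{1-h_1}}+\int_{h_1}^1\frac{\frac12x'(s)+sx''(s)}{\sqrt{1-s}}\,ds.
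\]
For $x'=s^\beta$ with $\beta\in[-1,-\frac23]$, this is at most
\[
 h_1^{\beta+1}\left((1-h_1)^{-1/2}-\tfrac16\log(1/h_1)\right)<-\tfrac12h_1^{1/3}.
\]
If $h=-1$, then
\[
 \tau_1''(-1)=-\tfrac12x'(-2)+x''(-2)+\int_{-2}^{-1}\frac{x'''(s)\,ds}{\sqrt{-1-s}}.
\]
For $x'=|s|^\beta$ with $\beta\in[-1,-\frac12]$, this is at least $2^\beta(-\frac12+\frac14+\frac38)\geqslant\frac1{16}$. Both signs persist for the actual $x'$ when $L$ is large.
\end{proof}

We fix this $L$. Although $\nu$ can be of order $n$ at a single level, its sum over separated thick levels is of the same order.

\begin{lem}\label{thick}
If $h_1,\dots,h_m$ are thick and the intervals $I_{h_j}$ are pairwise disjoint, then $\sum_j(1+\nu(h_j))\leqslant Cn$.
\end{lem}

\begin{proof}
Write $\alpha_j,\delta_j,r_j$ for the values at $h_j$. Enumerate $Z=\{z_1,z_2,\dots\}$ so that each $z_k$ maximizes the distance $\varepsilon_k$ to the preceding points, with $\varepsilon_1=\infty$. For every $\varepsilon>0$, each point of $Z$ is then at distance less than $\varepsilon$ from some $z_k$ with $\varepsilon_k\geqslant\varepsilon$.

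Apply this, with $\varepsilon=\delta_j/(2L)$, to two points of $Z\cap D(h_j,L\delta_j)$ that are more than $\delta_j/L$ apart. We obtain two distinct points $z_i,z_k\in D(h_j,2L\delta_j)$, say with $i<k$. Then
\[
 \frac{\delta_j}{2L}\leqslant\varepsilon_k\leqslant4L\delta_j\qquad\text{and}\qquad|h_j-z_k|\leqslant4L^2\varepsilon_k.
\]
Since the intervals $I_{h_j}$ are disjoint, each $k$ arises from at most $CL^3$ indices $j$. Thus $m\leqslant Cn$.

Next we use the identities
\[
 \frac1{|z|^2}=\re\frac1{z^2}+\frac{2(\im z)^2}{|z|^4},\qquad
 \sum_k\frac1{(\alpha-\omega_k)^2}=-\left(\frac{V''}{V'}\right)'(\alpha).
\]
The intervals $\alpha(I_{h_j})$ are disjoint, start at $\alpha_j$, and have length comparable to $r_j$. By \eqref{koebe},
\[
 \nu(h_j)\leqslant C+2\sum_k\frac{r_j^2(\im\omega_k)^2}{|\alpha_j-\omega_k|^4}
 \leqslant C+C\sum_k\int_{\alpha(I_{h_j})}\frac{(\im\omega_k)^2}{|\xi-\omega_k|^3}\,d\xi.
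\]
For nonreal $\omega_k$, the last integrand has integral $2$ over $\R$. Summing over $j$ gives $\sum_j\nu(h_j)\leqslant Cm+Cn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take any finite set of thick zeros of $\tau'$ above $h_Q$. Choosing repeatedly the smallest one not yet covered, we cover the set by disjoint intervals $I_{h_j}$ with $h_j$ thick. By Proposition~\ref{window} and Lemma~\ref{thick}, there are at most $Cn$ thick zeros above $h_Q$.

By Lemma~\ref{thin}, $\tau''>0$ at each thin zero above $h_Q$, so these zeros are simple. Between two of them in the same component of $\J$ there is a zero with $\tau''\leqslant0$, which must be thick. Hence there are at most $Cn+n$ of them. Together with Lemma~\ref{quad}, this proves $(a)$. Statements $(b)$ and $(c)$ follow from Proposition~\ref{corr} and Rolle's theorem.

The examples come from the usual perturbation of the linear center. For $V(\xi)=\xi^2+\varepsilon\sum_{k=3}^na_k\xi^k$ we have, with derivatives and locally uniformly in $\alpha$,
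\[
 \tau(V(\alpha))=\frac\pi2-\frac\varepsilon2\sum_{k=3}^na_k\alpha^{k-2}\int_0^1\frac{1-\theta^k}{(1-\theta^2)^{3/2}}\,d\theta+O(\varepsilon^2).
\]
The sum is an arbitrary polynomial of degree $n-2$ without constant term. Choose it so that it takes some value at $n-2$ distinct positive points. It then has $n-3$ simple positive critical points, and both properties persist for small $\varepsilon\ne0$. Using only even $k$ gives $\frac n2-2$ critical points in the same way.
\end{proof}

\section{Study of nearly constant time maps}\label{s3}

It remains to prove Theorem~\ref{low}. We translate the point $\alpha$ to the origin and rescale, so that
\[
 h=0,\qquad V(0)=0,\qquad V'(0)=1,\qquad\delta=r=1.
\]
The former origin becomes a point $b<0$, and $\beta(\xi):=-V(\xi)$ is positive on $[b,0)$. Then
\begin{equation}\label{tau}
 \tau(w)=\int_0^w\frac{x'(s)\,ds}{\sqrt{w-s}}+\int_b^0\frac{d\xi}{\sqrt{w+\beta(\xi)}},\qquad0\leqslant w<1.
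\end{equation}
From $V'(z)=\prod_k(1-z/\omega_k)$, the inequality $\log|1-u|\leqslant-\re u+\frac12|u|^2$, and \eqref{koebe}, we get
\begin{equation}\label{growth}
 |V'(z)|\leqslant\exp\left(4|z|+\tfrac12\nu|z|^2\right).
\end{equation}
We also fix an absolute $c_0\in(0,\frac1{16})$ such that $|V'-1|\leqslant\frac12$ on $D(0,c_0)$.

If $\tau$ were constant for $w\geqslant0$, then $x$ would coincide with
\begin{equation}\label{G}
 G(w):=\frac2\pi\,\tau(0)\sqrt w-\frac2\pi\int_b^0\arctan\sqrt{\frac w{\beta(\xi)}}\,d\xi.
\end{equation}
This function is holomorphic in $\Pi:=\C\setminus(-\infty,0]$, with
\begin{equation}\label{Gprime}
 G'(w)=\frac1\pi\int_b^0\frac{\sqrt w\,d\xi}{\sqrt{\beta(\xi)}\,(w+\beta(\xi))}.
\end{equation}
We shall use the elementary estimate
\begin{equation}\label{arctan}
 \left|\arctan\sqrt{w/\beta}\right|\leqslant C+\log^+\frac1{|1+w/\beta|},\qquad w\in\Pi,\quad\beta>0.
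\end{equation}

\begin{lem}\label{propG}
The function $G$ has the following properties.
\begin{enumerate}[$(a)$]
\item $x(w)-G(w)=\frac2\pi\int_0^w\tau'(s)\sqrt{w-s}\,ds$ for $0<w<1$.
\item $\re G'>0$ on $\Pi$, and for $w\in\HH$,
\[
 \re G'(w)\geqslant\frac1\pi\int_b^0\frac{\im w}{|w-V(\xi)|^2}\,d\xi.
\]
\item $G$ is univalent on $\HH$, and $G(\HH)+iy\subset G(\HH)$ for all $y>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{tau} and Fubini's theorem,
\[
 \frac1\pi\int_0^w\frac{\tau(s)\,ds}{\sqrt{w-s}}=x(w)+\frac2\pi\int_b^0\arctan\sqrt{\frac w{\beta(\xi)}}\,d\xi.
\]
An integration by parts on the left gives $(a)$. If $\sqrt w=p+iq$ with $p>0$, then
\[
 \re\frac{\sqrt w}{\sqrt\beta\,(w+\beta)}=\frac{p\,(|w|+\beta)}{\sqrt\beta\,|w+\beta|^2}\geqslant\frac{2pq}{|w+\beta|^2}=\frac{\im w}{|w+\beta|^2},
\]
which gives $(b)$.

Since $\HH$ is convex, $(b)$ implies that $G$ is univalent on it. As $z$ moves upwards along a bounded vertical segment in $G(\HH)$, the quantity $\im G^{-1}(z)$ increases. Moreover $G^{-1}(z)$ stays bounded, because \eqref{G} and \eqref{arctan} show that $G(w)\to\infty$ when $w\to\infty$ with $\im w$ bounded away from zero. So $G^{-1}(z)$ stays in a compact subset of $\HH$, and the segment cannot reach the boundary of $G(\HH)$.
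\end{proof}

The next lemma propagates smallness in a slit disc. Under a sign condition on the slit, the rate is the same as if the slit were absent. The proof uses the canonical factor of a scalar Riemann--Hilbert problem.

\begin{lem}\label{slit}
Let $0<\kappa<1$ and $K>0$. Let $F$ be holomorphic in $D(0,1)\setminus(-1,0]$ and real on $(0,1)$, with $|F|\leqslant1$. Suppose that $\liminf\re F\geqslant0$ at each point of $(-1,0)$, and that $|F|\leqslant e^{-K}$ on $(0,\kappa)$. Then
\[
 |F(z)|\leqslant C\left(1+\frac{1-|z|}{\dist(z,[-1,0])}\right)e^{-cK(1-|z|)},
\]
where $C$ and $c$ depend only on $\kappa$.
\end{lem}

\begin{proof}
Put $F_1=F+2e^{-K}$. Then $\re F_1\geqslant\frac12e^{-K}$ near each point of $(-1,\kappa)$. For almost every $s\in(-1,0)$, let $\theta(s)\in(-\frac\pi2,\frac\pi2)$ be the argument of $F_1(s+i0)$. Define
\[
 \Phi(z)=\exp\left(\frac1\pi\int_{-1}^0\theta(s)\left(\frac1{s-z}+\frac z{1-sz}\right)ds\right).
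\]
This function is positive on $(0,1)$. In the upper half-disc its argument is locally bounded up to the diameter, with boundary values $\theta$ on $(-1,0)$. So, near each point of $(-1,\kappa)$, the argument of $A=F_1/\Phi$ is a bounded harmonic function with boundary values zero almost everywhere. By reflection, $A$ is holomorphic in $D(0,1)$.

The real part of the kernel is $-\partial_sg$, where $g(s,z)=\log|(1-sz)/(s-z)|$ is the Green function of the disc. Since $g(\cdot,z)$ is nonnegative and unimodal on $(-1,1)$, its variation on $(-1,0)$ is at most twice its supremum there. Therefore
\begin{equation}\label{Phi}
 \bigl|\log|\Phi(z)|\bigr|\leqslant\sup_{-1<s<0}g(s,z)\leqslant\log\left(1+\frac{2(1-|z|)}{\dist(z,[-1,0])}\right).
\end{equation}
The means of the last function over the discs $D(z,\frac12(1-|z|))$ are uniformly bounded. As $\log|A|$ is subharmonic, it follows that $|A|\leqslant C$. Moreover $|A|\leqslant Ce^{-K}$ on $[\frac\kappa2,\frac{3\kappa}4]$. The harmonic measure of this segment at $z$ is at least $c(1-|z|)$, so $|A(z)|\leqslant Ce^{-cK(1-|z|)}$. The result now follows from $F=A\Phi-2e^{-K}$ and \eqref{Phi}.
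\end{proof}

Assume from now on that Theorem~\ref{low} is false. Then there is a sequence of normalized pairs $(V,b)$, of arbitrary degrees, for which the level $0$ is not quadratic and
\[
 |\tau'|\leqslant e^{-K}\ \text{ on }[0,\tfrac18],\qquad\text{where }K/N\to\infty,\quad N:=1+\nu.
\]
We omit the index of the sequence. Limits and the symbols $o$ and $O$ refer to this index, and inequalities are meant to hold when it is large. By Lemma~\ref{propG}$(a)$,
\begin{equation}\label{close}
 |x-G|\leqslant\tfrac12e^{-K}\quad\text{and}\quad|x'-G'|\leqslant\tfrac12e^{-K}\qquad\text{on }(0,\tfrac18].
\end{equation}

\begin{lem}\label{unbounded}
There is no subsequence along which both $b$ and $\max_{[b,0]}|V|$ are bounded.
\end{lem}

\begin{proof}
Suppose that $|b|\leqslant m$ and $\beta\leqslant m^2$ on $[b,0]$. In this proof the constants may depend on $m$. By \eqref{close} we have $c\leqslant G'(\frac18)\leqslant C$, and so $c\leqslant\tau(0)\leqslant C$ by \eqref{Gprime}. For $\re u>0$,
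\[
 G(u^2)=b+\frac2\pi\,\tau(0)\,u+\frac2\pi\int_b^0\arctan\frac{\sqrt{\beta(\xi)}}u\,d\xi=:\hat G(u).
\]
The functions $\hat G$ are holomorphic and locally uniformly bounded in $\C\setminus[-im,im]$. By \eqref{growth}, the function $Y(u)=V(\hat G(u))-u^2$ is bounded by $e^{O(N)}$ on each compact subset of this domain. By \eqref{close}, $|Y|\leqslant e^{O(N)-K}$ on $[\frac14,\frac13]$. Since $K/N\to\infty$, Lemma~\ref{jensen}$(a)$ shows that $Y\to0$ locally uniformly.

Fix a large $\rho$. Since $\hat G(u)=b+\frac2\pi\tau(0)u+O(1/u)$ uniformly at infinity, $\hat G$ maps the circle $|u|=\rho$ onto a symmetric Jordan curve around $0$. On this curve $V=u^2+o(1)$. So $V$ takes each value in $D(0,M)$ exactly twice inside the curve, and the component $U$ of $V^{-1}(D(0,M))$ through $0$ lies inside it. The degree of $V$ on $U$ is not one, because $\delta=1$. Hence it is two, and $U$ contains exactly one zero of $V'$.

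Finally, $V$ is positive at $\hat G(-\rho)$ and negative just to the left of $0$. Thus the second zero of $V$ inside the curve is real and negative, and it belongs to $U$. Between it and $0$ there is a local minimum of $V$, which lies in the interval $U\cap\R$. So the level $0$ is quadratic, a contradiction.
\end{proof}

In particular $|b|>c_0$. We will contradict Lemma~\ref{unbounded} by showing that $G\circ V$ is close to the identity on a disc that almost reaches $b$. Let $R$ be the largest number not exceeding $|b|$ such that, for all $z\in D(0,R)$,
\begin{equation}\label{good}
 V'(z)\notin(-\infty,0],\qquad\text{and}\qquad\im V(z)>0\ \text{ if }\ \im z>0.
\end{equation}
Clearly $R\geqslant c_0$. The function $V$ is typically real on $D(0,R)$, so its Taylor coefficients satisfy $|a_k|\leqslant kR^{1-k}$, see~\cite[Ch.~2]{Du}. If $R$ were large, $V$ would be close to the identity on $D(0,3)$, contrary to $\delta=1$. Hence $R\leqslant R_0$ for an absolute constant $R_0$.

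We work at the scale
\[
 t:=(KN)^{-1/2},\qquad\text{for which}\quad Nt\to0\quad\text{and}\quad Kt\to\infty.
\]
For $\eta>0$, let $E_\eta:=\{z:\ |z|\leqslant R-\eta t,\ \im z\geqslant\eta t\}$.

\begin{lem}\label{approx}
For each fixed $\eta>0$, uniformly on $E_\eta$,
\[
 G'(V(z))\,V'(z)\to1\qquad\text{and}\qquad G(V(z))=z+o(t).
\]
\end{lem}

\begin{proof}
By \eqref{good}, $V'>0$ on $(-R,R)$, and $V$ maps $D(0,R)\setminus(-R,0]$ into $\Pi$. On this slit disc, $Q=(G'\circ V)\,V'$ has a continuous argument in $(-\frac{3\pi}2,\frac{3\pi}2)$, which vanishes on $(0,R)$. Thus
\[
 F=\frac{Q^{1/3}-1}{Q^{1/3}+1}
\]
satisfies $|F|<1$ and is real on $(0,R)$. By \eqref{close}, $|F|\leqslant e^{-K}$ on $(0,c_0)$.

Let $z\to\xi\in(-R,0)$ from above. The Poisson integral in Lemma~\ref{propG}$(b)$ gives $\liminf\re G'(V(z))\geqslant1/V'(\xi)$. Hence $\liminf|Q|\geqslant1$, and so $\liminf\re F\geqslant0$. The same holds from below by symmetry. Therefore Lemma~\ref{slit} applies to $F(Rz)$, with $\kappa=c_0/R_0$.

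On $E_\eta$, the prefactor in that lemma is at most $C(1+K(R-|z|)/\eta)$, since $Kt\geqslant1$. It can thus be absorbed into the exponential. As $K(R-|z|)\geqslant\eta Kt\to\infty$, we get $F\to0$ and
\[
 |Q(z)-1|\leqslant C_\eta\,e^{-cK(R-|z|)}\qquad\text{on }E_\eta.
\]
The same bound holds on the quarter circle from $c_0/2$ to $ic_0/2$.

Now $G(V(z))-z$ has derivative $Q-1$, and it is $O(e^{-K})$ at $c_0/2$. Integrate along the quarter circle, and then along the segment from $ic_0/2$ to $z$, which lies in the convex set $E_\eta$. The point $(1-s)\,ic_0/2+sz$ of this segment is at distance at least $(1-s)c_0/2$ from the circle of radius $R$. The integral is therefore $O(1/K)=o(t)$.
\end{proof}

The next lemma is of Bernstein type: the growth bound \eqref{growth} prevents $V$ from changing abruptly at the scale $t$. Given points $z_0$ with $|z_0|=R$, put $p=(1-t/R)z_0$ and $\sigma=t\,|V'(p)|$, and define
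\[
 \tilde V(\zeta)=\frac{V(z_0+t\zeta)-V(z_0)}\sigma.
\]
When $z_0=\pm R$, define also
\[
 \tilde G(w)=\frac{G(V(z_0)+\sigma w)-z_0}t.
\]

\begin{lem}\label{blow}
Every subsequence has a further subsequence along which:
\begin{enumerate}[$(a)$]
\item $\tilde V$ converges locally uniformly in $\C$ to a nonconstant polynomial $P$.
\item If $z_0=\pm R$, then $\tilde G$ converges locally uniformly in $\HH$ to a function $\Gamma$, and $\Gamma(P(\zeta))=\zeta$ on the quadrant $\{\im\zeta>0,\ \mp\re\zeta>0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{good}, $\sqrt{V'}$ has positive real part on $D(0,R)$. The Schwarz--Pick lemma gives
\begin{equation}\label{harnack}
 \left|\frac{V'(z)}{V'(p)}\right|^{\pm1}\leqslant16\left(2+\frac{|z-p|}t\right)^4\qquad\text{for }|z|\leqslant R-t.
\end{equation}
Let $p'=(1-2t/R)z_0$, and consider
\[
 \Lambda(z)=\frac{t^4\,V'(z)}{V'(p)\,(z-p')^4}\qquad\text{on }R-t\leqslant|z|\leqslant2R.
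\]
By \eqref{harnack}, $|\Lambda|\leqslant C$ on the inner circle. Taking $z=0$ in \eqref{harnack} shows that $t^4/|V'(p)|\leqslant C$, so \eqref{growth} gives $|\Lambda|\leqslant e^{CN}$ on the outer circle. By the three circles theorem, $|\Lambda|\leqslant C$ for $R-t\leqslant|z|\leqslant R+c_0/N$. Together with \eqref{harnack}, this yields
\[
 |\tilde V'(\zeta)|\leqslant C(1+|\zeta|)^4\qquad\text{for }|\zeta|\leqslant\frac{c_0}{Nt},
\]
and the last radius tends to infinity. Also $\tilde V(0)=0$ and $|\tilde V'(-z_0/R)|=1$. So $(a)$ follows from the theorems of Montel and Liouville.

If $z_0=\pm R$, then $\tilde G\circ\tilde V$ tends to the identity locally uniformly on the quadrant, by Lemma~\ref{approx}. The open map $P$ sends the quadrant into $\HH$. Hence $\tilde G$ and $\tilde G'$ are bounded along a sequence of points that converges in $\HH$. Since $\re\tilde G'>0$, the functions $\tilde G$ are locally uniformly bounded, and $(b)$ follows.
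\end{proof}

\begin{lem}\label{reach}
We have $|b|-R=O(t)$.
\end{lem}

\begin{proof}
Otherwise $(|b|-R)/t\to\infty$ along a subsequence. Passing to further subsequences, we show that $R$ is not maximal.

\smallskip
\emph{The point $-R$.} Apply Lemma~\ref{blow} with $z_0=-R$. Since $\re\Gamma'\geqslant0$, the real polynomial $P'$ has nonnegative real part on the quadrant, and hence on the right half-plane. So $P$ has degree one or two. By Lemma~\ref{propG}$(b)$,
\[
 \re\tilde G'(w)\geqslant\frac1\pi\int_{(b+R)/t}^{R/t}\frac{\im w}{|w-\tilde V(\zeta)|^2}\,d\zeta.
\]
The interval of integration exhausts $\R$, so Fatou's lemma gives
\begin{equation}\label{fatou}
 \re\Gamma'(w)\geqslant\frac1\pi\int_\R\frac{\im w}{|w-P(\zeta)|^2}\,d\zeta.
\end{equation}
If $P$ had degree two, then $P=w_0+a(\zeta-\zeta_0)^2$ with $a>0$ and $\zeta_0\leqslant0$, and $\Gamma(w)=\zeta_0+\sqrt{(w-w_0)/a}$. By residues, the right side of \eqref{fatou} would equal $2\re\Gamma'(w)>0$, which is impossible. Hence $P$ is affine. By the normalization, $P$ and $\Gamma$ are the identity.

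\smallskip
\emph{The point $R$.} Apply Lemma~\ref{blow} with $z_0=R$. For every $T>0$ we have $V(R)/\sigma>-\tilde V(-T)\to|P(-T)|$, and so $V(R)/\sigma\to\infty$. The function $\tilde G$ is holomorphic, with $\re\tilde G'>0$, on the half-plane $\re w>-V(R)/\sigma$. Thus $\Gamma$ is entire with $\re\Gamma'\geqslant0$, and therefore affine. Again $P$ and $\Gamma$ are the identity.

These two cases have the following consequences for each fixed $T$. First, $\re V'>0$ on the discs $D(\pm R,Tt)$, so \eqref{good} holds on them. Second, $V(z)\in\HH$ and $G(V(z))=z+o(t)$ uniformly on the segment $\{\xi+it:|\xi|\leqslant R+(T+1)t\}$. Indeed, Lemma~\ref{approx} covers the part $|\xi|\leqslant R-2t$, and the two limits cover the rest. By Lemma~\ref{propG}$(c)$ we conclude that
\begin{equation}\label{contains}
 G(\HH)\supset\{z:\ |\re z|\leqslant R+Tt,\ \im z\geqslant2t\}.
\end{equation}

\smallskip
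\emph{The rest of the circle.} Since $R+t<|b|$ and $R$ is maximal, \eqref{good} fails at some point $z_1$ with $R\leqslant|z_1|<R+t$ and $\im z_1\geqslant0$. We have just seen that $|z_1\pm R|/t\to\infty$. So $z_0=Rz_1/|z_1|$ satisfies $\im z_0/t\to\infty$.

By \eqref{contains}, the inverse $\psi$ of $G|_\HH$ is defined on $D(z_0,Tt)$ for each fixed $T$. As $\re\psi'>0$ and $T$ is arbitrary, the Schwarz--Pick lemma gives $\psi'=(1+o(1))\,\psi'(z_0)$ on each of these discs. On their intersections with $E_1$, Lemma~\ref{approx} gives
\[
 V(z)=\psi(z+o(t))\qquad\text{and}\qquad V'(z)=(1+o(1))\,\psi'(z_0).
\]
Apply Lemma~\ref{blow}$(a)$ at $z_0$. The derivative of the limit polynomial is constant on an open set, and hence everywhere. Therefore $V'=(1+o(1))\,\psi'(z_0)$ on the whole disc $D(z_0,2t)$. Integrating from the point $p\in E_1$, we get $V-\psi=o(t|\psi'(z_0)|)$ on this disc.

The first of these two relations gives $|\arg V'(z_1)|\leqslant\frac\pi2+o(1)$. Since $\psi$ maps $D(z_1,t)$ into $\HH$, we have $\im\psi(z_1)\geqslant\frac12t|\psi'(z_1)|$, and the second relation gives $\im V(z_1)>0$. So \eqref{good} holds at $z_1$, a contradiction.
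\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
By Lemma~\ref{reach}, $b$ is bounded. We show that $V$ is bounded on $[b,0]$ along a subsequence.

Since $|b|>c_0$, we have $\tau(0)\geqslant c$. For all $\rho,\beta>0$, the mean of $\log^+(1/|1-s/\beta|)$ over $s\in[\rho,2\rho]$ is at most $C$. By \eqref{G}, \eqref{arctan} and Fubini's theorem, there is $s\in[\rho,2\rho]$ such that
\[
 |G(w)|\geqslant c\sqrt\rho-C\qquad\text{for all }w\in\Pi\text{ with }|w|=s.
\]
Fix $\rho\geqslant1$ so that the right side exceeds $R_0+1$. The set $V(E_1)\subset\HH$ is connected and meets $D(0,1)$, and $|G|\leqslant R_0+1$ on it by Lemma~\ref{approx}. Hence $|V|\leqslant2\rho$ on $E_1$.

Apply Lemma~\ref{blow}$(a)$ with $z_0=-R$. The values $V(-R)+\sigma\tilde V(\zeta)$ are bounded for $\zeta$ in an open set, and the limit of $\tilde V$ is not constant. So $\sigma$ and $V(-R)$ are bounded. By Lemma~\ref{reach} and the convergence of $\tilde V$, it follows that $V$ is bounded on $[b,-R]$. It is also bounded on $[-R,0]$, where it is monotone. This contradicts Lemma~\ref{unbounded}, and the theorem is proved.
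\end{proof}

\begin{obs}\label{final}
For a period annulus of \eqref{eq} without symmetry, the period is proportional to the sum of two time maps, one for each end of the orbit. Theorem~\ref{main} applies to each of them, but Theorem~\ref{low} gives no lower bound for the derivative of their sum. We expect the number of critical periods to be $O(n)$ in that case as well, but we have not proved it.
\end{obs}

\end{document}
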